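\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{Theo}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{rem}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\GG}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\UU}{\mathbb U}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Rr}{\mathcal R}
\newcommand{\Uu}{\mathcal U}
\newcommand{\Vv}{\mathcal V}
\newcommand{\Ww}{\mathcal W}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\pmat}[1]{\begin{pmatrix}#1\end{pmatrix}}

\title[On s.c.\ spectrum for quantum walks on the half-plane]{On singular continuous spectrum for quantum walks with i.i.d.\ disorder on the half-plane}
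\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a finite range quantum walk on the half-plane, with i.i.d.\ disorder and one boundary parameter $t\in(0,1)$, which has an exactly solvable Anderson transition. For $t<e^{-3\pi^2/16}$ the spectrum is pure point. For $t>e^{-3\pi^2/16}$ it is purely singular continuous, and all spectral measures have exact dimension $1-\frac{16}{3\pi^2}\log\frac1t$. We also show that in the percolation limit of the Chalker--Coddington model, with sufficiently many edge channels, the edge spectrum is purely absolutely continuous on both plateaus and purely singular continuous at the transition.
\end{abstract}

\maketitle

\section{Setup and result}

Two spectral types are known to occur for finite range operators with i.i.d.\ disorder on Euclidean lattices. The first is pure point spectrum. It is the rule on lines and strips \cite{JM,MS}, and it holds for the Chalker--Coddington model \cite{CC} far from its transition \cite{ABJ1}. The second is absolutely continuous (a.c.) spectrum, which is carried by topologically protected channels \cite{ABJ2,ABJ3,BY}. For the Anderson model, the recent preprints \cite{OA2,OA3} obtain the first type in dimension two and the second in dimensions $d\geq3$ at weak disorder.

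Singular continuous (s.c.) spectrum has a different status. It is commonly expected only at critical points. Whether it can form a phase is debated, see Arenz and Zirnbauer \cite{AZ}. In the rigorous examples that we know, the operator is not a finite range lattice operator with i.i.d.\ coefficients. They use quasi-periodic, sparse or decaying potentials \cite{KLS,Zl}, or a graph with a prescribed inhomogeneous geometry, such as the one-ended trees of Aizenman and Warzel \cite{AW}, sparse trees \cite{Br} and antitrees \cite{Sa}. The exactly located transition for random quantum walks in \cite{HJ} also takes place on a tree.

Here we show that finite range and i.i.d.\ disorder are compatible with an s.c.\ phase on the half-plane. To our knowledge this is the first such example on a Euclidean lattice, with or without boundary. Moreover, the critical coupling, the dimension of the spectral measures and the spreading exponent can be computed exactly.

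Our starting point is the theory of one-channel unitary operators of Bourget, Moreno, Sadel and Taarabt \cite{BMST}, which was developed as a step towards delocalization for quantum walks in higher dimension and for Chalker--Coddington models. There, the shells and the channel connecting them are part of the data. In our model they are produced by the disorder, through a local rule, and the shells turn out to grow exponentially.

Several ingredients are borrowed. The bulk of the model is the system of coalescing random walks and their duals of Arratia \cite{Ar}, whose contour was used by T\'oth and Werner \cite{TW}. We analyze it through empty interval probabilities, as in \cite{BBD}. The competition between decay and volume growth is the Simon--Wolff mechanism \cite{SW}, used in the same way in \cite{AW,KLS,Zl}. First return amplitudes were identified with Schur functions in \cite{GVWW}, and closing one channel at a time with a random phase is also a basic step in \cite{OA2}. What is new is the local rule which generates the hierarchy of shells, and the computation of its growth rate.

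\vspace{.2cm}

The paper is organized as follows. Section~\ref{sub-model} defines the walk, and Section~\ref{sub-result} states its spectral and dynamical properties (Theorems~\ref{th-1} and \ref{th-2}). Section~\ref{sub-cc} states the result on the Chalker--Coddington model (Theorem~\ref{th-3}). In Section~\ref{sec-tree} we study the random tree behind the walk, and in Section~\ref{sec-schur} we derive the recursion for return amplitudes. Theorems~\ref{th-1} and \ref{th-2} are proved in Section~\ref{sec-proof}, and Theorem~\ref{th-3} in Section~\ref{sec-cc}. The appendix collects facts on Schur functions.

\subsection{A quantum walk on the half-plane}\label{sub-model}

Let $\HH=\ZZ\times\ZZ_+$, where $\ZZ_+=\{0,1,2,\ldots\}$. A vertex $(x,y)$ is \emph{even} or \emph{odd} according to the parity of $x+y$. The vertices with $y=0$ are called \emph{roots}. Let $\sigma_{x,y}\in\{\pm1\}$ be independent fair signs, indexed by the even vertices with $y\geq1$. From each vertex $v$ we draw an arrow to $a(v)$, where
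\begin{equation}\label{eq-arrows}
a(x,y)=\begin{cases}
(x+1,\;y+\sigma_{x,y}) & \text{if $(x,y)$ is even and $y\geq1$},\\
(x-1,\;y-\sigma_{x-1,y}) & \text{if $(x,y)$ is odd and $y\geq 1$},\\
(x,1) & \text{if $y=0$}.
\end{cases}
\end{equation}
Thus even arrows point right, odd arrows point left, and the parity changes only at a root.

The Hilbert space is $\ell^2(\GG)$ with $\GG=\HH\times\{+,-\}$, and the elements of $\GG$ are called \emph{states}. The states $(v,+)$ and $(v,-)$ describe a particle about to traverse the arrow of $v$ forwards and backwards. For $w\in\HH$ let $v_1,\ldots,v_k$, $0\le k\le 3$, be the vertices with $a(v_i)=w$, in lexicographic order. Put
\[
W(w,-)=(v_1,-),\qquad W(v_i,+)=(v_{i+1},-)\quad(i<k),\qquad W(v_k,+)=(w,+),
\]
and $W(w,-)=(w,+)$ if $k=0$. Then $W$ is a permutation of $\GG$ which performs depth-first search along the arrows. The shift operator is $\Ww\delta_s=\delta_{W(s)}$.

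Fix $t\in(0,1)$ and $\rho=\sqrt{1-t^2}$. Let $(\zeta_s)_{s\in\GG}$ be independent phases, uniform on $\partial\DD$ and independent of the signs. The coin operator is
\[
\Vv=\bigoplus_{v\in\HH}C_v\pmat{\zeta_{(v,+)}&0\\0&\zeta_{(v,-)}},\qquad
C_v=\pmat{t&-\rho\\ \rho&t}\ \text{at roots},\qquad C_v=\pmat{1&0\\0&1}\ \text{otherwise}.
\]
The walk is the unitary operator
\begin{equation}\label{eq-U}
\Uu=\Ww\,\Vv .
\end{equation}
It moves the particle by at most two lattice units in each coordinate. Its matrix elements are fixed local functions of i.i.d.\ variables, and the rule is the same everywhere except at the boundary. The parameter $t$ enters only as a boundary condition.

\subsection{Spectral transition, dimension and transport}\label{sub-result}

For $\xi\in\partial\DD$ let $I_\eta(\xi)=\{\omega\in\partial\DD:|\omega-\xi|\le\eta\}$. A measure $\mu$ on $\partial\DD$ has \emph{exact dimension} $\alpha$ if $\log\mu(I_\eta(\xi))/\log\eta\to\alpha$ as $\eta\searrow0$, for $\mu$-almost every $\xi$. Its Hausdorff and packing dimensions are then equal to $\alpha$. Define
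\begin{equation}\label{eq-kappa}
\kappa=\frac{16}{3\pi^2}\,\log\frac1t\,,\qquad t_c=e^{-3\pi^2/16}\approx0.157 ,
\end{equation}
so that $\kappa=1$ at $t=t_c$.

\begin{Theo}\label{th-1}
Let $0<t<1$. Almost surely, the spectrum of $\Uu$ is the whole unit circle and the following holds.
\begin{enumerate}[{\rm (i)}]
\item If $t>t_c$, the spectrum is purely singular continuous. The spectral measure of every non-zero vector has exact dimension $1-\kappa$.
\item If $t<t_c$, the spectrum is pure point.
\item If $t=t_c$, the spectrum is singular and all these measures have exact dimension $0$.
\end{enumerate}
\end{Theo}

For $t<t_c$, pure point spectrum implies that a wave packet stays in a bounded set at all times, up to an arbitrarily small probability. In the s.c.\ phase it spreads with an exponent which does not depend on $t$. For an initial state $e\in\GG$ consider the time averaged distribution
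\[
w_T(s)=(1-e^{-2/T})\sum_{m\geq0}e^{-2m/T}\,|\langle\delta_s,\Uu^m\delta_e\rangle|^2,\qquad s\in\GG ,
\]
and put $\|(x,y)\|=\max(|x|^{1/2},y)$.

\begin{Theo}\label{th-2}
Let $t_c<t<1$. For every $e\in\GG$ and $\varepsilon>0$,
\[
\lim_{T\to\infty}\EE\; w_T\big(\{(v,\pm):\ T^{1/3-\varepsilon}\le\|v\|\le T^{1/3+\varepsilon}\}\big)=1 .
\]
\end{Theo}

\begin{rem}\mbox{}
\begin{enumerate}[{\rm (i)}]
\item Theorem~\ref{th-1} concerns the whole Hilbert space, and not only states near the boundary. At $t=1$ the recursion \eqref{eq-rec} below gives vanishing return amplitudes, so the spectrum is purely a.c. An arbitrarily weak reflection on the boundary thus removes all of the a.c.\ spectrum.
\item The operator $\Uu+\Uu^*$ is a bounded, self-adjoint, finite range operator on $\ell^2(\HH)\otimes\CC^2$ built from i.i.d.\ variables. For $t>t_c$ it has purely s.c.\ spectrum $[-2,2]$.
\item We do not decide between point and s.c.\ spectrum at $t=t_c$.
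\end{enumerate}
\end{rem}

\subsection{Edge spectrum at the plateau transition}\label{sub-cc}

A similar mechanism is present in a standard model. In the percolation limit of the Chalker--Coddington network \cite{CC,Tr}, every node turns the particle either left or right. It may be described as follows. In each unit square of $\HH$ draw, independently, the diagonal joining the two even corners with probability $p$, and the other diagonal otherwise. This is bond percolation on the even sublattice together with its dual. Each unit edge of $\HH$ is crossed by one \emph{link}, directed so that the even endpoint is on its left. A link entering a square is sent, with an independent uniform phase, to the outgoing link on the same side of the diagonal.

We add $N$ chiral edge channels. For $j\in\ZZ$, let ${\rm in}_j$ be the link crossing the boundary downwards between $(2j-1,0)$ and $(2j,0)$. Let ${\rm out}_j$ be the link crossing it upwards between $(2j,0)$ and $(2j+1,0)$. Let $e_{j,1},\ldots,e_{j,N}$ be additional \emph{edge states}, leading from the boundary node $j$ to the node $j+1$. At node $j$, an independent Haar distributed coin in $\UU(N+1)$ maps the inputs $(e_{j-1,1},\ldots,e_{j-1,N},{\rm in}_j)$ to the outputs $(e_{j,1},\ldots,e_{j,N},{\rm out}_j)$. This defines a finite range unitary operator $\Uu_{p,N}$.

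The closed loops in the bulk span finite dimensional invariant subspaces. Let $\Hh_{\rm edge}$ be the orthogonal complement of all of them.

\begin{Theo}\label{th-3}
There is $N_0$ such that for all $N\geq N_0$ and $p\in(0,1)$ the following holds almost surely. The restriction of $\Uu_{p,N}$ to $\Hh_{\rm edge}$ has purely absolutely continuous spectrum if $p\neq\frac12$, and purely singular continuous spectrum if $p=\frac12$.
\end{Theo}

Two limitations should be stated. In both models the boundary is essential, and the wave is split only there, while the bulk permutes states and adds phases. We do not obtain an s.c.\ example whose law is invariant under a full rank lattice of translations. Neither do we determine the spectral type of the critical Chalker--Coddington model with tunnelling in the bulk.

\section{The spiral tree}\label{sec-tree}

This section concerns only the arrows \eqref{eq-arrows}. Their law is invariant under $(x,y)\mapsto(x+2,y)$, and under $(x,y)\mapsto(1-x,y)$, which exchanges the two parities.

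\subsection{Flights}

The \emph{path} of a vertex $v$ is the sequence $v,a(v),a^2(v),\ldots$ If $v$ is not a root, its \emph{flight} is the part of its path up to and including the first root. Even flights move right and odd flights move left. The height of a flight is a simple random walk, so almost surely all flights end.

Two flights of the same parity are independent until they meet, and then they coalesce. They cannot change their order without meeting. Flights of opposite parity never change their order. Indeed, consider an even arrow starting at $(x,y)$ and an odd arrow starting at $(x+1,y')$. Their height differences in the columns $x$ and $x+1$ are $y-y'+\sigma_{x,y'}$ and $y-y'+\sigma_{x,y}$. These have the same sign, both for $y=y'$ and for $|y-y'|\geq2$.

We say that a vertex is \emph{under} a flight if the flight visits its column at the same or a greater height. For a root $r$ we define
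\[
\Bb_r=\{v:\ r\text{ is the first root on the path of }v\},\qquad
\Dd_r=\{v:\ r\text{ lies on the path of }v\}.
\]
Both sets contain $r$, and $\Bb_r\subset\Dd_r$.

\begin{lemma}\label{lem-nest}
Almost surely, every path consists of infinitely many flights of alternating parity. Each of them is under the next one, and the next one ends beyond its starting column. In particular, there are no cycles and every path visits every column. The set $\Dd_r$ is under the flight of $a(r)$, and hence finite.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a flight ending at $r$. The flight of $a(r)$ starts directly above $r$ and moves in the opposite direction. It stays strictly above $\Gamma$, so it cannot end in a column visited by $\Gamma$. All statements follow by iteration.
\end{proof}

Thus every path spirals outwards, touching the boundary alternately on the left and on the right. To count its turns we look at the column $x=0$.

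\subsection{Cuts}

For $y\geq1$ let $L(y)$ be the root at which the flight of $(0,y)$ ends. An integer $y\geq2$ is called a \emph{cut} if $L(y-1)\neq L(y+1)$. Flights of equal parity are ordered. So, for $u<v$ of equal parity, $L(u)=L(v)$ if and only if there is no cut of the other parity between $u$ and $v$.

The odd cuts depend only on the signs $\sigma_{x,y}$ with $x\geq0$, and the even cuts only on those with $x\le-1$. Therefore, \emph{the set of odd cuts and the set of even cuts are independent}.

\begin{lemma}\label{lem-next}
If a path visits $(0,y)$, $y\geq1$, then its next visit to the column $x=0$ is at $(0,y')$, where $y'$ is the smallest cut above $y$ whose parity is opposite to that of $y$.
\end{lemma}

\begin{proof}
Let $y$ be even, the other case being the same. Let $\Gamma$ be the flight of $(0,y)$, ending at $(b,0)$, and let $\Gamma'$ be the flight of $(b,1)$. By Lemma~\ref{lem-nest}, $\Gamma'$ crosses the column $x=0$ at an odd height $y'>y$. For even $u$ with $y\le u<y'$, the flight of $(0,u)$ stays weakly above $\Gamma$ and strictly below $\Gamma'$, so it ends at $(b,0)$. The flight of $(0,y'+1)$ stays above $\Gamma'$ and ends further to the right. Hence $y'$ is the first odd cut above $y$.
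\end{proof}

\begin{lemma}\label{lem-empty}
Let $1\le u<v$ have equal parity. Then $\PP(L(u)=L(v))\geq u/v$. If $u\to\infty$ and $\log(v/u)\to s>0$, then
\[
\PP\big(L(u)=L(v)\big)\ \longrightarrow\ \Phi(s):=\frac4\pi\arctan e^{-s}.
\]
\end{lemma}

\begin{proof}
The heights $(Y_1,Y_2)$ of the two flights are independent simple random walks until $Y_1=Y_2$ or $Y_1=0$, and $L(u)=L(v)$ exactly in the first case. By Jensen's inequality the stopped process $Y_1/Y_2$ is a submartingale. Its final value is the indicator of $\{L(u)=L(v)\}$, which gives the inequality.

By the invariance principle, the limit is the probability that planar Brownian motion started at $(e^{-s},1)$ leaves the wedge $\{0<Y_1<Y_2\}$ through the diagonal. The wedge has opening $\pi/4$ and the angle $\arctan(Y_1/Y_2)$ is harmonic, so this probability is $\Phi(s)$.
\end{proof}

A \emph{change} is a pair of consecutive cuts of opposite parity. Let $A(\tau)$ be the number of changes with both cuts below $e^\tau$.

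\begin{proposition}\label{prop-lln}
Almost surely, $A(\tau)/\tau\to8/\pi^2$ as $\tau\to\infty$.
\end{proposition}

\begin{proof}
Let $0<\delta\le1$ and $K=\lceil\delta^{-2}\rceil$. Constants in this proof do not depend on $\delta$. Consider the cells $J_k=[e^{k\delta},e^{(k+1)\delta})$, $k\geq0$, and let $n_k^{\rm o}$, $n_k^{\rm e}$ be the numbers of odd and even cuts in $J_k$. A cell is \emph{mixed} if both numbers are positive. Let $Z_k\in\{0,1\}$ indicate that there is a change with lower cut in $J_k$ and upper cut in $J_{k+j}$ for some $1\le j\le K$, and that neither of these two cells is mixed. Put $m=\lfloor\tau/\delta\rfloor$.

\emph{Step 1: Approximation.} At most $4\min(n_k^{\rm o},n_k^{\rm e})\le4n_k^{\rm o}n_k^{\rm e}$ changes involve a mixed cell $J_k$. At most $m/K$ of the changes counted by $A(\tau)$ have $j>K$. Therefore
\[
\Big|A(\tau)-\sum_{k<m}Z_k\Big|\le2+\frac mK+4\sum_{k\le m}n_k^{\rm o}n_k^{\rm e}.
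\]
By Lemma~\ref{lem-empty}, $y$ is a cut with probability at most $2/(y+1)$. A cell can be mixed only if it contains two integers, and then $\EE n_k^{\rm o},\EE n_k^{\rm e}\le C\delta$. By independence, $\EE\,n_k^{\rm o}n_k^{\rm e}\le C\delta^2$. For $\tau\geq1$ we obtain
\begin{equation}\label{eq-approx}
\EE\Big|A(\tau)-\sum_{k<m}Z_k\Big|\le2+C\delta\tau .
\end{equation}

\emph{Step 2: The mean.} Consider the contribution to $Z_k$ with a given $j$ and an odd lower cut. It is the intersection of two independent events. The first says that there is an odd cut in $J_k$ and none in $J_{k+1},\ldots,J_{k+j}$. The second says that there is an even cut in $J_{k+j}$ and none in $J_k,\ldots,J_{k+j-1}$. By Lemma~\ref{lem-empty}, both probabilities tend to $\Phi(j\delta)-\Phi((j+1)\delta)$ as $k\to\infty$. The same holds with the parities exchanged, so
\[
\lim_{k\to\infty}\frac{\EE Z_k}{\delta}=\frac2\delta\sum_{j=1}^K\big(\Phi(j\delta)-\Phi((j+1)\delta)\big)^2 .
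\]
As $\delta\to0$ the right side tends to
\[
2\int_0^\infty\Phi'(s)^2\,{\rm d}s=\frac8{\pi^2}\int_0^\infty\frac{{\rm d}s}{\cosh^2s}=\frac8{\pi^2}.
\]
Together with \eqref{eq-approx} this shows $\EE A(\tau)/\tau\to8/\pi^2$.

\emph{Step 3: Concentration.} Let $k'>k$. The variable $Z_k$ is determined by the flights from $(0,y)$ with $y\le Y_1:=e^{(k+K+1)\delta}+1$. The variable $Z_{k'}$ is determined by those with $y\geq Y_2:=e^{k'\delta}-1$. Suppose that $Y_2\geq10Y_1$, and let
\[
Q=\{(x,y):\ |x|\le Y_1Y_2,\ y\le Y_2/2\}.
\]
Let $G$ be the event that the flights of the first family use only signs indexed by $Q$, and $G'$ the event that those of the second family use no such sign. By the ordering of flights, it suffices to control the two highest flights of the first family and the two lowest flights of the second.

A simple random walk started at $Y$ survives $n$ steps without hitting $0$ with probability at most $CY/\sqrt n$, and reaches $Y'$ before $0$ with probability $Y/Y'$. Hence $\PP(G^c)\le C(Y_1/Y_2)^{1/2}$. Kolmogorov's inequality gives $\PP(G'^c)\le CY_1/Y_2$. The variables $1_GZ_k$ and $1_{G'}Z_{k'}$ depend on disjoint sets of signs. It follows that for all $k'>k$,
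\[
|{\rm Cov}(Z_k,Z_{k'})|\le C\min\big(1,\,e^{-(k'-k-K-1)\delta/2}\big),
\]
and so ${\rm Var}\big(\sum_{k<m}Z_k\big)\le Cm(K+\delta^{-1})\le C\tau\delta^{-3}$.

Choosing $\delta=\tau^{-1/8}$ and using \eqref{eq-approx}, we get $\EE|A(\tau)-\EE A(\tau)|\le C\tau^{7/8}$. The Borel--Cantelli lemma gives the claim along $\tau=i^{16}$, $i\in\mathbb N$. Since $A$ is nondecreasing, it holds for all $\tau$.
\end{proof}

\subsection{Growth of the shells}

For a root $r_0$ let $r_0,r_1,r_2,\ldots$ be the roots on its path. Put $\Lambda=3\pi^2/8$.

\begin{proposition}\label{prop-growth}
Almost surely, the following holds for every root $r_0$.
\begin{enumerate}[{\rm a)}]
\item For every $\varepsilon>0$ and all large $n$,
\[
\{v:\|v\|\le e^{(1-\varepsilon)\Lambda n/3}\}\ \subset\ \Dd_{r_n}\ \subset\ \{v:\|v\|\le e^{(1+\varepsilon)\Lambda n/3}\}.
\]
In particular, the arrows form a single tree, and $|\Dd_{r_n}|=e^{\Lambda n+o(n)}$.
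\item $\max_{k\le n}|\Bb_{r_k}|=e^{\Lambda n+o(n)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By symmetry we may assume $r_0=(0,0)$. Let $y_n$ be the height at which the flight from $a(r_{n-1})$ to $r_n$ visits the column $x=0$, so that $y_1=1$. By Lemma~\ref{lem-next}, $y_2$ is a cut, and $y_3,y_4,\ldots$ are precisely the upper cuts of the changes above $y_2$. Proposition~\ref{prop-lln} gives
\begin{equation}\label{eq-yn}
\frac1n\log y_n\ \longrightarrow\ \frac{\pi^2}8=\frac\Lambda3 .
\end{equation}

We use two facts which hold almost surely for every $\varepsilon>0$ and all large integers $Y$.
\begin{enumerate}
\item[(F1)] All flights from $(0,y)$ with $y\le Y$ stay in $\{\|v\|\le Y^{1+\varepsilon}\}$.
\item[(F2)] No flight starting in $\{|x|\le Y^{2-\varepsilon},\ Y\le y\le2Y\}$ changes its height by more than $Y/4$ during its first $Y^{2-\varepsilon}$ steps.
\end{enumerate}
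By the ordering of flights and the random walk bounds used above, (F1) fails with probability at most $CY^{-\varepsilon}$. It suffices to apply the Borel--Cantelli lemma along powers of $2$, with a smaller $\varepsilon$. By Hoeffding's inequality, (F2) fails with probability at most $CY^5e^{-cY^\varepsilon}$, which is summable.

a) By Lemma~\ref{lem-nest}, every vertex of $\Dd_{r_n}$ is under the flight of $(0,y_{n+1})$ or under the flight of $(0,y_{n+2})$, depending on its side. So the second inclusion follows from (F1) and \eqref{eq-yn}.

For the first inclusion let $Y=y_n-2$ and $\|v\|\le Y^{1-\varepsilon}$. By (F2), $v$ is under a flight $\Gamma$ starting at $(0,Y)$ or $(0,Y+1)$. The path of $v$ remains under $\Gamma$ until it meets $\Gamma$ or the column $x=0$. Indeed, a flight cannot cross $\Gamma$, and a step from a root strictly below $\Gamma$ leads to height $1$. Hence the path of $v$ merges with the path of some $(0,u)$ with $1\le u<y_n$. By Lemma~\ref{lem-next}, the latter next visits the column at a cut not exceeding $y_{n+1}$. Afterwards it visits the upper cuts of all further changes, among them $y_{n+2}$. Thus $v\in\Dd_{r_{n+2}}$, and the inclusion follows from \eqref{eq-yn}.

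b) The upper bound follows from a). Since $\pi^2/8>\log2$, \eqref{eq-yn} shows that for large $n$ there is $k\in[(1-\varepsilon)n,n]$ with $y_{k+1}\geq2y_k$. Put $Y=y_k$. By Lemma~\ref{lem-next}, all vertices $(0,u)$ with $Y\le u<2Y$ and $u\equiv Y\bmod2$ belong to $\Bb_{r_k}$.

Consider the vertices $(x,u)$ of the same parity as $(0,Y)$, with $|x|\le Y^{2-\varepsilon}$ and $\frac43Y\le u\le\frac53Y$, whose flights move towards the column $x=0$. By (F2), these flights reach the column at a height in $[Y,2Y)$. So $|\Bb_{r_k}|\geq cY^{3-\varepsilon}$. Now use \eqref{eq-yn} and let $\varepsilon\to0$.
\end{proof}

\section{Return amplitudes and the Schur algorithm}\label{sec-schur}

From now until the end of Section~\ref{sec-proof}, we fix arrows for which Lemma~\ref{lem-nest} and Proposition~\ref{prop-growth} hold. The symbols $\PP$ and $\EE$ refer to the phases, and constants may depend on the arrows.

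We give a step from a state $s$ to a state $s'$ the weight $z\langle\delta_{s'},\Uu\delta_s\rangle$. The \emph{amplitude} of a family of trajectories is the sum of the products of their weights, a power series in $z$. For a state $e$, let $g(z)$ be the amplitude of the trajectories from $e$ up to their first return to $e$. Then $\langle\delta_e,(1-z\Uu)^{-1}\delta_e\rangle=(1-g(z))^{-1}$. Hence the spectral measure $\mu_e$ of $\delta_e$ satisfies
\begin{equation}\label{eq-F}
\int\frac{1+z\omega}{1-z\omega}\,{\rm d}\mu_e(\omega)=\frac{1+g(z)}{1-g(z)},\qquad |z|<1 .
\end{equation}
So $g$ is a Schur function, that is, an analytic self-map of $\DD$, and $g(0)=0$. It equals $\zeta_e$ times a function which does not depend on $\zeta_e$.

Call a root $r'$ a \emph{child} of the root $r$ if $a(r')\in\Bb_r$. The \emph{ring} $\Rr_r$ consists of the state $(r,+)$, both states of every vertex in $\Bb_r\setminus\{r\}$, and the states $(r',-)$ for the children $r'$ of $r$. The rings partition $\GG$. If the boundary coins were totally reflecting, $\Rr_r$ would be a single cycle of the dynamics, namely the depth-first search of $\Bb_r$. It starts at $W(r,-)$ and ends at $(r,+)$. Thus the rings form a tree, and the coin at $r$ is the only connection between $\Rr_r$ and its parent.

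Define, by induction over the finite sets $\Dd_r$,
\begin{equation}\label{eq-b}
b_r(z)=\prod_{s\in\Rr_r}(z\zeta_s)\ \prod_{r'\text{ child of }r}\frac{b_{r'}(z)-\rho}{1-\rho\,b_{r'}(z)} .
\end{equation}
This is a Blaschke product of degree $2|\Dd_r|-1$. It is the amplitude for one passage around $\Rr_r$, from $W(r,-)$ up to the coin $C_r$, including all excursions into descendants. To see this, consider a particle at $(r',-)$. It is reflected with amplitude $-\rho$, or it enters $\Rr_{r'}$, circles it $i\geq1$ times and leaves. In both cases it arrives at $W(r',+)$, the next state of $\Rr_r$. Apart from the factor $z\zeta_{(r',-)}$, the total amplitude is
\[
-\rho+\sum_{i\geq1}t^2\rho^{i-1}b_{r'}^i=\frac{b_{r'}-\rho}{1-\rho\,b_{r'}} .
\]

Now let $e\in\Rr_{r_0}$, and let $r_0,r_1,\ldots$ be the roots on the path of $r_0$. The $n$-th \emph{shell} consists of $\Rr_{r_n}$ and all rings descending from it through children other than $r_{n-1}$. Consecutive shells are joined by a single $2\times2$ coin, which is the one-channel structure of \cite{BMST}. Let $B_0=b_{r_0}$, and for $n\geq1$ let $B_n$ be the product \eqref{eq-b} for $r=r_n$ with the factor of the child $r_{n-1}$ omitted. These are Blaschke products with
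\begin{equation}\label{eq-Bbounds}
\deg B_n\le2|\Dd_{r_n}|,\qquad |B_n(z)|\le|z|^{|\Bb_{r_n}|}.
\end{equation}

\begin{proposition}\label{prop-rec}
There are Schur functions $g_0=g,g_1,g_2,\ldots$ with
\begin{equation}\label{eq-rec}
g_n=B_n\,\frac{\rho+g_{n+1}}{1+\rho\,g_{n+1}} .
\end{equation}
For $n\geq1$, the function $g_n$ is $\zeta_{(r_n,+)}$ times a function of the other phases in the shells $n,n+1,\ldots$
\end{proposition}

\begin{proof}
For $n\geq1$ let $g_n$ be the amplitude of the trajectories from $W(r_{n-1},+)$ up to their first arrival at the coin $C_{r_{n-1}}$. Such a trajectory goes around $\Rr_{r_n}$ exactly once. So does a first return trajectory from $e$ around $\Rr_{r_0}$. The ring and the excursions into its descendants contribute $B_n$. At $(r_n,+)$ the particle is reflected, or it enters $\Rr_{r_{n+1}}$, circles it $i\geq1$ times and comes back. This contributes
\[
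\rho+\sum_{i\geq1}t^2(-\rho)^{i-1}g_{n+1}^i=\frac{\rho+g_{n+1}}{1+\rho\,g_{n+1}} .
\]
Hence \eqref{eq-rec} holds for formal power series. Replacing $g_m$ by $0$ in the recursion gives a Schur function. As $B_k(0)=0$ for all $k$, it agrees with $g_n$ up to order $m-n-1$. Letting $m\to\infty$ shows that $g_n$ is a Schur function. The last statement is clear from \eqref{eq-b} and \eqref{eq-rec}.
\end{proof}

Fix $\xi\in\partial\DD$ and evaluate all functions at $z=e^{-\eta}\bar\xi$, $\eta>0$. Put
\[
\gamma=1-|g_0|^2,\qquad X_n=\frac{t^2}{|1+\rho g_n|^2},\qquad \Pi_n=X_1\cdots X_n,\qquad
\Sigma_m=\sum_{n<m}(1-|B_n|^2)\,\Pi_n ,
\]
with $\Pi_0=1$. From \eqref{eq-rec} we find
\[
1-|g_n|^2=1-|B_n|^2+|B_n|^2X_{n+1}\,(1-|g_{n+1}|^2).
\]
Iteration gives, for all $k,m\geq0$,
\begin{equation}\label{eq-sandwich}
(1-|B_k|^2)\,\Pi_k\prod_{i<k}|B_i|^2\ \le\ \gamma\ \le\ \Sigma_m+\Pi_m .
\end{equation}
Let $\lambda=\log(1/t^2)$, so that $\kappa=\lambda/\Lambda$.

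\begin{lemma}\label{lem-mom}
There is $K=K(t)$ such that for all $\eta>0$,
\begin{align}
\EE\big(-\log|B_n|^2\big)&\le4\eta\,|\Dd_{r_n}|,\label{eq-m1}\\
\EE\,\Pi_n^s&\le e^{(-s\lambda+Ks^2)n}\qquad(|s|\le1),\label{eq-m2}\\
\EE\,\Sigma_m^s&\le C_s\,\eta^s\sum_{n<m}e^{(s(\Lambda-\lambda)+Ks^2)n}\qquad(0<s\le1).\label{eq-m3}
\end{align}
\end{lemma}

\begin{proof}
Multiplying all phases by $e^{i\theta}$ preserves their law and replaces $B_n(z)$ by $B_n(e^{i\theta}z)$. By Jensen's formula, the mean of $\log|B_n|$ over the circle $|z|=e^{-\eta}$ is at least $-\eta\deg B_n$. This gives \eqref{eq-m1}.

For $|u|\le1$, the function $\theta\mapsto\log|1+\rho ue^{i\theta}|$ has mean zero and is bounded by $|\log(1-\rho)|$. By Hoeffding's lemma, the average of $X_k^s$ over $\zeta_{(r_k,+)}$ is therefore at most $e^{-s\lambda+Ks^2}$. We integrate successively over $\zeta_{(r_1,+)},\ldots,\zeta_{(r_n,+)}$. The variables $X_j$ with $j>k$ do not depend on $\zeta_{(r_k,+)}$, so we obtain \eqref{eq-m2}.

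None of the moduli $|B_n|$ depends on these phases. With \eqref{eq-m1} and Jensen's inequality, the same argument gives
\[
\EE\,(1-|B_n|^2)^s\Pi_n^s\le(4\eta|\Dd_{r_n}|)^s\,e^{(-s\lambda+Ks^2)n}.
\]
By Proposition~\ref{prop-growth}, $|\Dd_{r_n}|\le C_se^{(\Lambda+s)n}$. Summing over $n$ and increasing $K$ by $1$ yields \eqref{eq-m3}.
\end{proof}

\section{Proof of Theorem~\ref{th-1} and Theorem~\ref{th-2}}\label{sec-proof}

We write $\eta=e^{-j}$. Suppose that $\kappa\le1$, let $0<\theta\le2$ and put $m=\lfloor\theta j/\Lambda\rfloor$. For $j\geq1$, Lemma~\ref{lem-mom} gives
\[
\EE\,\Sigma_m^s\le C_s\,j\,e^{-s(1-\theta(1-\kappa))j+Cs^2j},\qquad
\EE\,\Pi_m^s\le Ce^{-s\theta\kappa j+Cs^2j},
\]
where $C$ does not depend on $s$. Given $\varepsilon>0$, we use Markov's inequality with $s$ small compared to $\varepsilon$. Outside an event whose probability is exponentially small in $j$, we get
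\begin{equation}\label{eq-upper}
\Sigma_m\le\eta^{\,1-\theta(1-\kappa)-\varepsilon},\qquad \Pi_m\le\eta^{\,\theta\kappa-\varepsilon}.
\end{equation}

\begin{proposition}\label{prop-gamma}
Fix $\xi\in\partial\DD$. If $\kappa>1$, then $\liminf_{\eta\searrow0}\gamma/\eta<\infty$ almost surely. If $\kappa\le1$, then $\gamma=\eta^{\kappa+o(1)}$ as $\eta\searrow0$ almost surely.
\end{proposition}

\begin{proof}
Let $\kappa>1$, that is, $\lambda>\Lambda$. Choose $s>0$ with $s(\Lambda-\lambda)+Ks^2<0$. Letting $m\to\infty$ in \eqref{eq-sandwich} and using Lemma~\ref{lem-mom}, we find $\sup_\eta\EE(\gamma/\eta)^s<\infty$. The claim follows from Fatou's lemma.

Let $\kappa\le1$. By \eqref{eq-pick}, $\gamma$ changes at most by a bounded factor between $\eta=e^{-j}$ and $\eta=e^{-j-1}$. So it suffices to consider integers $j$. For $\theta=1$, \eqref{eq-upper}, \eqref{eq-sandwich} and the Borel--Cantelli lemma give $\gamma\le2\eta^{\kappa-\varepsilon}$ for all large $j$.

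For the lower bound let $0<\varepsilon<1/2$. By Proposition~\ref{prop-growth}, for large $j$ there is $k\le(1-\varepsilon)j/\Lambda$ with $|\Bb_{r_k}|\geq e^{(1-2\varepsilon)j}$. This index depends only on the arrows. By \eqref{eq-Bbounds},
\[
1-|B_k|^2\geq1-\exp(-2\eta^{2\varepsilon})\geq\eta^{2\varepsilon}
\]
for large $j$. By \eqref{eq-m1} and Proposition~\ref{prop-growth}, the expectation of $-\sum_{i<k}\log|B_i|^2$ is at most $Ce^{-\varepsilon j/2}$. So $\prod_{i<k}|B_i|^2\geq1/2$ outside an event of exponentially small probability. Finally, $\lambda k\le\kappa j$, and \eqref{eq-m2} with exponent $-s$ gives
\[
\PP\big(\Pi_k\le\eta^{\kappa+\varepsilon}\big)\le e^{-s\varepsilon j+Ks^2j/\Lambda}.
\]
This is exponentially small for small $s>0$. By \eqref{eq-sandwich} and the Borel--Cantelli lemma, $\gamma\geq\frac12\eta^{\kappa+3\varepsilon}$ for all large $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-1}]
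By Fubini's theorem, the conclusion of Proposition~\ref{prop-gamma} holds almost surely for Lebesgue almost every $\xi$. The quantity $\gamma$ does not depend on $\zeta_e$, and $\zeta_e$ multiplies $g$. Hence Proposition~\ref{prop-A1} applies. Almost surely, $\mu_e$ is pure point if $\kappa>1$, and singular of exact dimension $1-\kappa$ if $\kappa\le1$. A measure of positive exact dimension has no atoms. There are countably many states $e$, so this determines the spectral type of $\Uu$.

Enumerate the states and let $\nu=\sum_i2^{-i}\mu_{e_i}$. If $\mu\ll\nu$, then $\mu(I_\eta(\xi))/\nu(I_\eta(\xi))$ has a finite positive limit for $\mu$-almost every $\xi$. Applying this to the $\mu_{e_i}$ shows that $\nu$ has exact dimension $1-\kappa$ when $\kappa\le 1$. Applying it again gives the same for the spectral measure of any non-zero vector.

Finally, with the arrows random again, the spectrum is almost surely constant by ergodicity of the horizontal shifts. Since $e^{i\theta}\Uu$ has the same law as $\Uu$, it is the whole circle.
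\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-2}]
Let $\eta=1/T$ and $z=e^{-\eta}$. Write $(1-z\Uu)^{-1}\delta_e=\phi/(1-g)$, where $\phi(s)$ is the amplitude of the trajectories from $e$ to $s$ which do not return to $e$. For $S\subset\GG$ we call
\[
\mathcal L(S)=(1-z^2)\sum_{s\in S}|\phi(s)|^2
\]
the \emph{loss} in $S$. By unitarity, it is the flux into $S$ minus the flux out of $S$. Here $e$ is regarded as a source of flux $1$ and as a sink, so that $\mathcal L(\GG)=\gamma$.

The moduli $|\phi(s)|$ do not depend on $\zeta_e$, and the average of $|1-g|^{-2}$ over $\zeta_e$ is $1/\gamma$. Parseval's identity and the rotation invariance of the phases therefore give
\begin{equation}\label{eq-wT}
\EE\,w_T(S)=\EE\big(\mathcal L(S)/\gamma\big),\qquad 0\le\mathcal L(S)/\gamma\le1 .
\end{equation}

Let $\phi_0=1$ and $\phi_n=\phi(W(r_{n-1},+))$ for $n\geq1$. Write $B_n=B_n'B_n''$, where $B_n'$ and $B_n''$ belong to the parts of the passage around $\Rr_{r_n}$ before and after the coin $C_{r_n}$. Then $\phi_{n+1}=tB_n'\phi_n/(1+\rho g_{n+1})$, so that $|\phi_n|^2\le\Pi_n$. The loss in the $n$-th shell is at most
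\[
|\phi_n|^2\big(1-|B_n'|^2+|B_n'|^2(1-|B_n''|^2)\big)\le\Pi_n\,(1-|B_n|^2).
\]
Hence the loss in the shells $n<m$ is at most $\Sigma_m$. The loss in the shells $n\geq m$ equals $|\phi_m|^2(1-|g_m|^2)\le\Pi_m$.

Now $0<\kappa<1$. For $\theta<1$ we have $1-\theta(1-\kappa)>\kappa$, and for $\theta>1$ we have $\theta\kappa>\kappa$. We compare \eqref{eq-upper} with $\gamma=\eta^{\kappa+o(1)}$ and use \eqref{eq-wT}. This shows that the expected mass $\EE\,w_T$ of the shells with $|n\Lambda/\log T-1|>\varepsilon$ tends to zero. The states of the $n$-th shell sit at vertices in $\Dd_{r_n}\setminus\Dd_{r_{n-2}}$. So Proposition~\ref{prop-growth}~a) gives the claim for almost all arrows, and we integrate over the arrows by dominated convergence.
\end{proof}

\section{Edge spectrum of the percolation network}\label{sec-cc}

In this section we prove Theorem~\ref{th-3}. We use standard facts on planar bond percolation \cite{Gr}. For $p\le\frac12$ all clusters are finite, and for $p<\frac12$ their diameters have exponential tails. At $p=\frac12$ we use the RSW estimates and the BK inequality.

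Follow the links starting from ${\rm out}_j$. The resulting curve has one even cluster on its left and one odd cluster on its right. At least one of the two is finite, so the curve ends at some ${\rm in}_i$. We call it the \emph{arc} from $j$ to $i$. In the same way, every ${\rm in}_i$ is the end of an arc. Arcs do not cross, and $\Hh_{\rm edge}$ is spanned by the links on arcs and the edge states.

A \emph{return arc} is an arc from $j$ to $i$ with $i\le0<j$. The return arcs are nested. We denote their endpoints by
\[
\cdots<i_2<i_1\le0<j_1<j_2<\cdots
\]
and let $K(R)$ be the number of return arcs with $j_k\le R$.

\begin{lemma}\label{lem-perc}
Almost surely, the number of return arcs is finite if $p\neq\frac12$ and infinite if $p=\frac12$. In the latter case $\liminf_{R\to\infty}K(R)/\log R\le C_0$, with an absolute constant $C_0$.
\end{lemma}

\begin{proof}
An arc from $j$ to $i\le j$ is the outer boundary of a finite even cluster whose leftmost and rightmost boundary vertices are $(2i,0)$ and $(2j,0)$. Every finite even cluster meeting the boundary gives such an arc. The odd cluster on the other side of the arc contains $(2i-1,0)$ and $(2j+1,0)$. For $p\neq\frac12$, one of the two kinds of clusters has exponential tails, so there are finitely many return arcs. For $p=\frac12$, RSW gives infinitely many even half-circuits around the origin. All clusters being finite, there are infinitely many return arcs.

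Let $p=\frac12$, and let $\pi_n$ be the probability that the arc from $j$ ends at some $i\le j-n$. It does not depend on $j$. The nodes $1\le j\le n/2$ for which this happens belong to distinct clusters. Each of these crosses the half-annulus with centre $(n/2,0)$ and radii $n/2$ and $3n/2$. By RSW and the BK inequality, the expected number of disjoint crossings is bounded. Hence $\pi_n\le C/n$ and $\EE K(R)\le\sum_{j\le R}\pi_j\le C_0\log R$ for $R\geq2$.

Switching one diagonal changes $K(R)$ by at most $2$. So $\liminf K(R)/\log R$ is almost surely constant, and by Fatou's lemma it is at most $C_0$.
\end{proof}

Fix the diagonals and the phases in the bulk, and let $N\geq3$. Let $e=e_{0,l}$ be an edge state between the nodes $0$ and $1$. Let $g$ be its first return amplitude, as in \eqref{eq-F}. Let $s_k$ be the part of $g$ coming from the trajectories which use only the first $k$ return arcs. One cannot get from the nodes $j\geq1$ to the nodes $i\le0$ without a return arc, so $s_0=0$. A trajectory from $e$ needs at least $R$ steps to reach a node $j>R$. Hence $g$ and $s_{K(R)}$ agree below order $R$, and the Schwarz lemma gives
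\begin{equation}\label{eq-speed}
|g(z)-s_{K(R)}(z)|\le2|z|^R .
\end{equation}
Put $\gamma_k=1-|s_k|^2$. Let $\mathcal F_k$ be generated by the coins at the nodes $i_k,\ldots,j_k$, with $\mathcal F_0$ trivial. Then $s_k$ is $\mathcal F_k$-measurable.

\begin{lemma}\label{lem-step}
Fix $|z|\le1$. Then $s_k(z)$ is a martingale, $\gamma_k>0$ almost surely, and
\begin{equation}\label{eq-inv}
\EE\,\gamma_k^{-1}\le\Big(\frac{N+2}{N-2}\Big)^k .
\end{equation}
If $|z|=1$ and there are infinitely many return arcs, then $|s_k(z)|\to1$ almost surely.
\end{lemma}

\begin{proof}
Let $i=i_{k+1}$ and $j=j_{k+1}$. Since arcs do not cross, the edge states between $i$ and $j$ and the arcs below the $(k+1)$-st return arc form a finite unitary network. Cut it open at $e$. Its inputs are then $e$ and the $N+1$ outputs of the coin at $i$. Its outputs are $e$ and the $N+1$ inputs of the coin at $j$. The matrix of amplitudes between inputs and outputs is
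\[
M=\pmat{s&v^*\\u&T},\qquad s=s_k,\quad u,v\in\CC^{N+1}.
\]
It is rational in $z$, a contraction for $|z|\le1$, and unitary for $|z|=1$. It does not depend on the coins at $i$ and $j$.

The $(k+1)$-st return arc feeds one output of the coin at $j$ into one input of the coin at $i$. The corresponding row and column of these coins give independent uniform unit vectors $\bp,\bq\in\CC^{N+1}$, independent of $M$ and $\mathcal F_k$. A trajectory leaving the node $j$ through an edge state can come back only by a later return arc. Summing over the number of passages through the arc, we get
\[
s_{k+1}=s+\frac{\beta\,\langle\bp,u\rangle\langle v,\bq\rangle}{1-\beta\,\langle\bp,T\bq\rangle},
\]
where $\beta$ is a power of $z$ times a fixed phase. Averaging over the replacement $\bq\mapsto\zeta\bq$, $\zeta\in\partial\DD$, gives the martingale property.

Assume inductively that $\gamma_k>0$. A direct computation gives
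\begin{equation}\label{eq-delta}
\Delta_k:=\frac{s_{k+1}-s}{1-\bar s\,s_{k+1}}=\frac{\alpha_1}{1-\alpha_2},\qquad
\frac{\gamma_k}{\gamma_{k+1}}=\frac{|1+\bar s\Delta_k|^2}{1-|\Delta_k|^2},
\end{equation}
where
\[
\alpha_1=\beta\gamma_k^{-1}\langle\bp,u\rangle\langle v,\bq\rangle,\qquad
\alpha_2=\beta\langle\bp,T\bq\rangle+\bar s\,\alpha_1 .
\]
By Proposition~\ref{prop-A2}, $T_\omega=T+\gamma_k^{-1}(\bar s+\omega)uv^*$ is a contraction for $|\omega|\le1$. All vectors $T_\omega\bq$ lie in a two-dimensional space containing $u$ and $T\bq$. Let $h$ be the length of the projection of $\bp$ onto this space. Then
\[
|\alpha_1|+|\alpha_2|=\max_{|\omega|=1}|\beta\langle\bp,T_\omega\bq\rangle|\le h,
\qquad\text{and so}\qquad|\Delta_k|\le h .
\]
Given $M$ and $\bq$, the variable $1-h^2$ has the distribution ${\rm Beta}(N-1,2)$. In particular $h<1$, and so $\gamma_{k+1}>0$, almost surely.

Multiplying $\bp$ by a uniform phase does not change $h$, and the average of $\Delta_k$ over this phase is zero. Hence \eqref{eq-delta} gives
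\[
\EE\Big(\frac{\gamma_k}{\gamma_{k+1}}\ \Big|\ \mathcal F_k\Big)\le\EE\,\frac{1+h^2}{1-h^2}=\frac{N+2}{N-2},
\]
which proves \eqref{eq-inv}.

If $|z|=1$, then $|\beta|=1$ and $\|u\|^2=\|v\|^2=\gamma_k$. So, given $\mathcal F_k$, the variable $|\alpha_1|$ has the law of $|\bp_1\bq_1|$. Since $|\Delta_k|\geq|\alpha_1|/2$, the conditional Borel--Cantelli lemma shows that almost surely $\Delta_k$ does not tend to $0$. The bounded martingale $s_k$ converges, and a limit inside $\DD$ would force $\Delta_k\to0$. Hence $|s_k|\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-3}]
The edge states form a cyclic family for $\Hh_{\rm edge}$. Indeed, $\Uu_{p,N}^*e_{j,1}$ is a combination of edge states and of ${\rm in}_j$, and the coefficient of ${\rm in}_j$ is almost surely non-zero. Every link on an arc is mapped to a multiple of some ${\rm in}_j$ by a power of $\Uu_{p,N}$. By translation invariance, it therefore suffices to study the spectral measure $\mu_e$ of $e=e_{0,l}$.

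The law of the coin at $0$ is invariant under multiplying its output $e$ by a phase $\zeta$, and this multiplies $g$ by $\zeta$. So we may use Proposition~\ref{prop-A1}.

If $p\neq\frac12$, then $g=s_k$, where $k$ is the number of return arcs. By Lemma~\ref{lem-step} and Fubini's theorem, almost surely $|g|<1$ almost everywhere on $\partial\DD$. Thus $\mu_e$ is absolutely continuous.

Let $p=\frac12$. By \eqref{eq-speed} and the martingale property, $s_k(z)=\EE(g(z)\,|\,\mathcal F_k)$ for $|z|<1$. Hence
\[
\EE\|g\|_{H^2}^2\geq\EE\|s_k\|_{H^2}^2\ \longrightarrow\ 1 ,
\]
where the limit follows from Lemma~\ref{lem-step}. So almost surely $|g|=1$ almost everywhere on $\partial\DD$, and $\mu_e$ is singular.

It remains to exclude atoms. Choose $N_0\geq3$ such that $(C_0+1)\log\frac{N+2}{N-2}\le\frac14$ for all $N\geq N_0$. By Lemma~\ref{lem-perc}, there is a sequence $R\to\infty$, depending only on the diagonals, along which $K(R)\le(C_0+1)\log R$. Fix $\xi\in\partial\DD$, and let $\eta=R^{-1/2}$ and $z=e^{-\eta}\bar\xi$. By \eqref{eq-inv},
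\[
\EE\big(\eta/\gamma_{K(R)}\big)\le R^{-1/4}\ \longrightarrow\ 0 .
\]
By \eqref{eq-speed}, $1-|g(z)|^2$ differs from $\gamma_{K(R)}$ by at most $4e^{-\sqrt R}$. With Fatou's lemma we conclude that almost surely
\[
\limsup_{\eta\searrow0}\ \eta^{-1}\big(1-|g(e^{-\eta}\bar\xi)|^2\big)=\infty .
\]
By Fubini's theorem and Proposition~\ref{prop-A1}, $\mu_e$ has no atoms.
\end{proof}

\appendix
\section{Facts on Schur functions}

The first proposition is a version of the Simon--Wolff argument \cite{SW}, see also \cite[Chapter~10]{Si}. Let $g$ be a Schur function with $g(0)=0$. For $\zeta\in\partial\DD$ define the probability measure $\mu^\zeta$ by
\[
F^\zeta(z):=\int\frac{1+z\omega}{1-z\omega}\,{\rm d}\mu^\zeta(\omega)=\frac{1+\zeta g(z)}{1-\zeta g(z)} .
\]
Along $z=e^{-\eta}\bar\xi$ put $\gamma=\gamma(\eta,\xi)=1-|g(z)|^2$. The Schwarz--Pick inequality gives
\begin{equation}\label{eq-pick}
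|\partial_\eta\,g(e^{-\eta}\bar\xi)|\le\frac{\gamma}{2\eta},\qquad|\partial_\eta\log\gamma|\le\frac1\eta .
\end{equation}
In particular $\gamma/\eta$ is nonincreasing in $\eta$, and $\ell(\xi)=\lim_{\eta\searrow0}\gamma/\eta\in(0,\infty]$ exists.

\begin{proposition}\label{prop-A1}
Suppose that one of the following conditions holds for Lebesgue almost every $\xi$. Then the corresponding conclusion holds for Lebesgue almost every $\zeta$.
\begin{enumerate}[{\rm a)}]
\item If $\gamma\to0$, then $\mu^\zeta$ is singular. If $\lim\gamma>0$, then $\mu^\zeta$ is absolutely continuous.
\item If $\ell(\xi)<\infty$, then $\mu^\zeta$ is pure point. If $\ell(\xi)=\infty$, then $\mu^\zeta$ has no atoms.
\item If $\gamma=\eta^{\kappa+o(1)}$ with a constant $\kappa\in(0,1]$, then $\mu^\zeta$ is singular and has exact dimension $1-\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
The average of $F^\zeta$ over $\zeta$ is $1$, so the average of $\mu^\zeta$ is the normalized Lebesgue measure. Hence, for almost every $\zeta$, the condition in question also holds for $\mu^\zeta$-almost every $\xi$. The Poisson integral of $\mu^\zeta$ at $e^{-\eta}\xi$ is
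\[
P(\eta)={\rm Re}\,F^\zeta(e^{-\eta}\bar\xi)=\frac{\gamma}{|1-\zeta g|^2}.
\]
Its limit is the density of the a.c.\ part for Lebesgue almost every $\xi$, and it is infinite for almost every $\xi$ with respect to the singular part. At the latter points $\zeta g\to1$ and $\gamma\to0$. This proves a). Where $\zeta g\to1$, \eqref{eq-pick} gives
\begin{equation}\label{eq-two}
\frac{\gamma(\eta,\xi)}2\le|1-\zeta g(e^{-\eta}\bar\xi)|\le\int_0^\eta\frac{\gamma(\eta',\xi)}{2\eta'}\,{\rm d}\eta' .
\end{equation}

b) We have $\eta F^\zeta(e^{-\eta}\bar\xi)\to2\mu^\zeta(\{\xi\})$. By \eqref{eq-two}, a point with $\zeta g\to1$ is therefore an atom if and only if $\ell(\xi)<\infty$. If $\ell<\infty$ almost everywhere, then $\mu^\zeta$ is singular by a), and so $\zeta g\to 1$ at $\mu^\zeta$-almost every point. Conversely, $\zeta g\to1$ at every atom. Both claims follow.

c) The measure is singular by a), and \eqref{eq-two} gives $P(\eta)=\eta^{-\kappa+o(1)}$ for $\mu^\zeta$-almost every $\xi$. The Poisson kernel is comparable to $\eta/(\eta^2+|\omega-\xi|^2)$. Therefore $\mu^\zeta(I_\eta(\xi))\le C\eta P(\eta)=\eta^{1-\kappa+o(1)}$. Conversely, for $\eta'=\eta^{1-\varepsilon}$,
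\[
P(\eta)\le C\,\frac{\mu^\zeta(I_{\eta'}(\xi))}{\eta}+C\,\frac\eta{\eta'}\,P(\eta').
\]
The last term is $o(P(\eta))$, so $\mu^\zeta(I_{\eta'}(\xi))\geq\eta^{1-\kappa+o(1)}$. Now let $\varepsilon\to0$.
\end{proof}

\begin{proposition}\label{prop-A2}
Let $M=\pmat{s&v^*\\u&T}$ be a contraction, with $s\in\DD$. Then for $|\omega|\le1$,
\[
\Big\|\,T+\frac{\bar s+\omega}{1-|s|^2}\,uv^*\Big\|\le1 .
\]
\end{proposition}

\begin{proof}
Let $w=(\omega+\bar s)/(1+s\omega)$. Then $|w|\le1$ and $w/(1-ws)=(\bar s+\omega)/(1-|s|^2)$. Given a vector $x$, put $c=\langle v,x\rangle/(1-ws)$. The matrix $M$ maps $(wc,x)$ to $(c,\,Tx+wcu)$. Hence $|c|^2+\|Tx+wcu\|^2\le|c|^2+\|x\|^2$, which is the claim.
\end{proof}

\end{document}
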